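\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\K}{K_\pi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Critical Contribution One Curve at a Time]
{Critical Contribution of Jumping Numbers, One Curve at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

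\begin{abstract}
In this note, we give a short proof of Tucker's numerical and geometric
description of the exceptional divisors which critically contribute a
jumping number on a surface with rational singularities. By adding or
removing a single curve at each step, we reduce the theorem to the
cohomology of line bundles on the projective line and the choice of a
shortest path in a tree. Neither line bundles on reducible curves nor the
Kawamata--Viehweg theorem are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The multiplier ideals $\J(X,\fa^\lambda)$ of an ideal sheaf $\fa$ shrink as
the coefficient $\lambda$ grows. They do so only at a discrete set of
values, the jumping numbers, whose general theory is laid out in
\cite{ELSV}. A log resolution supplies a list of candidates for these
numbers, and the problem is to decide which candidates really occur. On a
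surface with rational singularities this was solved by Tucker \cite{Tuc},
who extended work of Smith and Thompson \cite{ST} from prime divisors to
reduced ones. Our purpose is to give a simpler proof of his theorem.

\smallskip

The statement requires a few definitions. Let $\pi:Y\to X$ be a log
resolution of $\fa$, write $\fa\OO_Y=\OO_Y(-F)$, and let $\K$ be the
relative canonical divisor. A number $\lambda\in\Q_{>0}$ is a
\emph{candidate} for a reduced divisor $G\leq F$ if $\lambda F-\K$ has an
integer coefficient along each component of $G$. In that case $G$
\emph{contributes} $\lambda$ if the inclusion
\[
\J(X,\fa^\lambda)=\pi_*\OO_Y(\lceil\K-\lambda F\rceil)\subseteq
\pi_*\OO_Y(\lceil\K-\lambda F\rceil+G)
\]
is strict, and does so \emph{critically} if it is minimal with this
property. The following is Theorems 4.3 and 5.1 of \cite{Tuc}. We prove it
as Theorems \ref{numerical} and \ref{geometric} below.

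\begin{introtheorem}[Tucker]
Let $\fa$ be a nonzero ideal sheaf on a complex surface $X$ with at worst
rational singularities. Let $G\leq F$ be a nonzero reduced divisor with
exceptional support, and $\lambda$ a candidate for $G$.
\begin{enumerate}[(i)]
\item A prime $G$ critically contributes $\lambda$ if and only if
$\lceil\K-\lambda F\rceil\cdot G\geq-G\cdot G$. A reducible $G$ does so if
and only if it is connected and $\lceil\K-\lambda F\rceil\cdot E=-G\cdot E$
for every component $E$ of $G$.
\item If $G$ critically contributes $\lambda$, it is a chain of smooth
rational curves. Each end of the chain defines a Rees valuation of $\fa$ or
meets the other components of $F$ at least three times. The interior curves
of the chain do not define Rees valuations, and $\lambda$ is a candidate
for every component of $F$ that they meet.
\end{enumerate}
\end{introtheorem}

The proof in \cite{Tuc} takes place on the reducible curve $G$. Local
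vanishing, quoted as a consequence of the Kawamata--Viehweg theorem,
converts contribution into the existence of a section of a line bundle on
$G$. Connectedness is then proved separately, and sufficiency in (i) uses
Artin's description of line bundles on $G$ \cite{Art62}. The longest step is
necessity. There one deletes a branch of $G$, divides a section by a linear
form on one component, and rescales and reglues it along the remaining
branches.

\smallskip

We know of no other proof in this generality; in \cite{AAD}, for instance,
the theorem is quoted from \cite{Tuc}. The closest later work concerns
ideals of finite colength. Hyry and J\"arvilehto \cite{HJ} study critical
contribution on smooth surfaces by constructing antinef divisors vertex by
vertex on the dual graph. Alberich-Carrami\~nana, \`Alvarez Montaner,
Dachs-Cadefau and Gonz\'alez-Alonso \cite[Theorem 4.1]{AADG} compute the
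multiplicity of a jumping number, again by means of local vanishing and
sections on a reducible curve.

\smallskip

Our argument never restricts to $G$. Each component of $G$ has a nonnegative
integer weight. Removing one curve from a critical divisor gives a lower
bound on the weight of that curve, and these bounds force the divisor to
contain a curve of weight at least two or a chain with weights
$1,0,\ldots,0,1$. Adding the curves of such a configuration in order shows
that it already contributes. Minimality then gives connectedness, the chain
shape, and the equalities in (i) all at once. The exact sequence behind
these two steps also proves the one case of local vanishing that we use.

\smallskip

Several ingredients are borrowed. Adding exceptional curves one by one is
Laufer's method \cite{Lau}. It is well known that local vanishing on
surfaces follows from negative definiteness (see \cite{Sak} and
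\cite[Theorem 10.4]{Kol}), and Lemma \ref{vanishing} is that argument,
shortened by rationality. The weights, the identity \eqref{degree}, and the
count in Section \ref{geometry} come from the proof of
\cite[Theorem 5.1]{Tuc}, where they are applied after (i) has been
established. The same integers occur in \cite[Section 3]{HJ} and
\cite[Section 3]{AADG}. What we add is the argument of Section
\ref{criterion}.

\smallskip

The note is arranged as follows. Section \ref{prelim} lists the classical
facts we assume and proves two lemmas on cohomology. Weights are introduced
in Section \ref{weights}. Part (i) of the Theorem is proved in Section
\ref{criterion}, and part (ii) in Section \ref{geometry}.

\section{Multiplier Ideals and Rational Singularities}
\label{prelim}

The Theorem is local on $X$. Indeed, whether the inclusion defining
contribution is strict at a point $x$ depends only on the part of $G$ lying
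over $x$. So a critical exceptional divisor, like a connected one, lies over
a single point. From now on, $X=\Spec(R)$, where $R$ is the local ring at a
rational (possibly smooth) closed point of a normal complex surface, and
$0\neq\fa\subsetneq R$.

\smallskip

We keep a log resolution $\pi:Y\to X$ fixed, with $\fa\OO_Y=\OO_Y(-F)$. The
support of $F$ has simple normal crossings and contains every prime
exceptional divisor, or \emph{exceptional curve}. For an integral divisor
$D$ on $Y$ we write $H^i(D)=H^i(Y,\OO_Y(D))$, and view $H^0(D)$ inside
$\Frac(R)$. We rely on the following standard facts.
\begin{itemize}
\item Rationality means that $H^1(Y,\OO_Y)=0$, a condition independent of
the resolution \cite[Section 1]{Lip}. It implies that each exceptional curve
is a $\PP^1$, and that the dual graph of the exceptional curves has no
cycles or multiple edges \cite[Proposition 1]{Art66}.
\item The intersection form on exceptional $\Q$-divisors is negative
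definite \cite{Mum}.
\item The $\Q$-divisor $\K=K_Y-\pi^*K_X$ is exceptional. By adjunction,
$(\K+E)\cdot E=-2$ for every exceptional curve $E$.
\item As $\OO_Y(-F)$ is globally generated, $F\cdot E\leq0$ for every
exceptional curve $E$.
\end{itemize}

Fix $\lambda\in\Q_{>0}$, and define $L$ and $\Delta$ by
\[
L=\lceil\K-\lambda F\rceil=\K+\Delta-\lambda F.
\]
Thus $\J(X,\fa^\lambda)=H^0(L)$. The coefficients of $\Delta$ lie in
$[0,1)$, and its components are exactly those components of $F$ for which
$\lambda$ is not a candidate.

\begin{lemma}
\label{onecurve}
Let $D$ be an integral divisor and $E$ a prime divisor on $Y$.
\begin{enumerate}[(a)]
\item If $E$ is exceptional and $H^0(D-E)\neq H^0(D)$, then $D\cdot E\geq0$.
\item If $E$ is exceptional, $D\cdot E\geq0$, and $H^1(D-E)=0$, then
$H^0(D-E)\neq H^0(D)$.
\item Suppose $E$ is not exceptional, or is exceptional with
$D\cdot E\geq-1$. If $H^1(D-E)=0$, then $H^1(D)=0$.
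\end{enumerate}
\end{lemma}

\begin{proof}
All three statements are read off from the exact sequence
\[
0\to H^0(D-E)\to H^0(D)\to H^0(\OO_E(D))\to
H^1(D-E)\to H^1(D)\to H^1(\OO_E(D)).
\]
If $E$ is exceptional, then $\OO_E(D)\cong\OO_{\PP^1}(D\cdot E)$. If not,
then $E$ is finite over $X$, hence affine, and the last term is zero.
\end{proof}

\begin{lemma}[Local vanishing]
\label{vanishing}
We have $H^1(L)=0$.
\end{lemma}

\begin{proof}
Some effective integral divisor $A$ satisfies $H^1(L-A)=0$: by rationality,
$A=L+\dv(g)$ will do for any nonzero $g$ in a high power of $\fa$. Take $A$
minimal, and suppose $A\neq0$. By Lemma \ref{onecurve}(c) with $D=L-A+E$,
every component $E$ of $A$ is exceptional and has $(L-A+E)\cdot E\leq-2$.

Write $A-\Delta=P-N$ with $P$ and $N$ effective and without common
components. Since the coefficients of $\Delta$ lie in $[0,1)$, the divisors
$P$ and $A$ have the same support. Hence $P\cdot P<0$, and so $P\cdot E<0$
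for some component $E$ of $A$. As $N\cdot E\geq0$ and $F\cdot E\leq0$, we
reach the contradiction
\[
(L-A+E)\cdot E=-2+(N-P-\lambda F)\cdot E>-2.\qedhere
\]
\end{proof}

\section{Weights of Exceptional Curves}
\label{weights}

In the rest of the note, $G$ is a nonzero reduced exceptional divisor for
which $\lambda$ is a candidate. It contributes $\lambda$ when
$H^0(L)\neq H^0(L+G)$. In that case $\lambda$ is automatically a jumping
number, because $L+G\leq\lceil\K-(\lambda-\epsilon)F\rceil$ for all
$\epsilon>0$. To apply Lemma \ref{onecurve}, we need to keep track of the
degrees of $L+G$.

\begin{definition}
The \emph{weight} of an exceptional curve $E$ for which $\lambda$ is a
candidate is
\begin{equation}
\label{weight}
w(E)=\Delta\cdot E+\lambda(-F\cdot E).
\end{equation}
We call $G$ \emph{basic} if it is a single curve of weight at least $2$, or
a chain of two or more curves whose two ends have weight $1$ and whose
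interior curves have weight $0$.
\end{definition}

For a component $E$ of $G$, let $v_G(E)=(G-E)\cdot E$ be its number of
neighbors in $G$. Adjunction gives
\begin{equation}
\label{degree}
(L+G)\cdot E=w(E)+v_G(E)-2.
\end{equation}
In particular $w(E)$ is an integer. Since $E$ is not a component of
$\Delta$, both terms in \eqref{weight} are nonnegative, so $w(E)\geq0$.

\begin{example}
Take the plane curve $(x^3-y^2)(x^2-y^3)=0$ considered in \cite{ST} and
\cite{Tuc}. The exceptional curves of its minimal log resolution form a
chain $E_1,E_2,E_0,E_2',E_1'$, and the strict transform $C$ meets $E_2$ and
$E_2'$ once each. Here $\K$ is integral and
\[
F=C+4E_0+5(E_1+E_1')+10(E_2+E_2').
\]
For $\lambda=\frac12$ we get $\Delta=\frac12(C+E_1+E_1')$, so that
$E_2+E_0+E_2'$ is basic, with weights $1,0,1$. For $\lambda=\frac9{10}$,
each of $E_2$ and $E_2'$ is basic by itself, with weight
$\frac9{10}+\frac35+\frac12=2$.
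\end{example}

\section{Numerical Test for Critical Contribution}
\label{criterion}

We now show that the critical divisors are precisely the basic ones. The
equivalence of (a) and (c) below is part (i) of the Theorem.

\begin{theorem}
\label{numerical}
Let $G$ be a nonzero reduced exceptional divisor for which $\lambda$ is a
candidate, and $L=\lceil\K-\lambda F\rceil$. The following are equivalent.
\begin{enumerate}[(a)]
\item $G$ critically contributes $\lambda$.
\item $G$ is basic.
\item Either $G$ is prime and $(L+G)\cdot G\geq0$, or $G$ is reducible and
connected and $(L+G)\cdot E=0$ for each of its components $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
First, \emph{every basic divisor contributes $\lambda$}. Number its
components $E_1,\ldots,E_k$ along the chain, and put $L_0=L$ and
$L_i=L+E_1+\cdots+E_i$. By \eqref{degree}, $L_1\cdot E_1=w(E_1)-2$ and
$L_i\cdot E_i=w(E_i)-1$ for $i>1$. Thus
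\[
L_i\cdot E_i=-1\quad\text{for }i<k,\qquad L_k\cdot E_k\geq0.
\]
Starting from $H^1(L_0)=0$, Lemma \ref{onecurve}(c) gives $H^1(L_i)=0$ for
all $i<k$. Then Lemma \ref{onecurve}(b) gives
$H^0(L)\subseteq H^0(L_{k-1})\subsetneq H^0(L_k)$, as claimed.

\smallskip

(a)$\Rightarrow$(b). For each component $E$ of $G$, minimality gives
$H^0(L+G-E)=H^0(L)\neq H^0(L+G)$. By Lemma \ref{onecurve}(a) and
\eqref{degree},
\begin{equation}
\label{bound}
w(E)\geq2-v_G(E).
\end{equation}
It is enough to find a basic subdivisor of $G$, since this contributes and
so equals $G$. If some component has weight at least $2$, we are done.
Otherwise all weights are $0$ or $1$. The dual graph of $G$ is a forest, and
by \eqref{bound} it has no isolated vertex and all its leaves have weight
$1$. Hence some path in $G$ joins two distinct curves of weight $1$. A
shortest path of this kind is basic.

\smallskip

(b)$\Rightarrow$(a). Since $G$ contributes $\lambda$, some $G'\leq G$
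contributes it critically, and $G'$ is basic by the previous paragraph. If
$G$ is prime, then $G'=G$. Otherwise $G'$, having total weight at least $2$,
contains both ends of $G$. Being connected, it is again all of $G$.

\smallskip

(b)$\Leftrightarrow$(c). For prime $G$ this is \eqref{degree}. For $G$
reducible and connected, the equations in (c) say that $w(E)=2-v_G(E)$ for
all $E$, which holds if $G$ is basic. Conversely, these equations force
$v_G(E)\leq2$ because $w(E)\geq0$. So the tree $G$ is a chain, with weight
$1$ at its ends and $0$ elsewhere.
\end{proof}

\section{Geometry of Critical Chains}
\label{geometry}

It remains to interpret the two terms of the weight. Let $W$ be the
normalized blow-up of $\fa$. The \emph{Rees valuations} of $\fa$ are those
defined by the components of the divisor which $\fa$ cuts out on $W$. The
map $\pi$ factors through $W$, so an exceptional curve $E$ defines a Rees
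valuation exactly when $Y\to W$ does not contract it. Since $\OO_Y(-F)$ is
the pull-back of the relatively ample sheaf $\fa\OO_W$, this happens exactly
when $F\cdot E<0$.

\smallskip

We can now read off part (ii) of the Theorem. A chain with only one
component is regarded as its own end.

\begin{theorem}
\label{geometric}
A reduced exceptional divisor $G$ which critically contributes $\lambda$ is
a chain of smooth rational curves. Let $E$ be one of its components.
\begin{itemize}
\item If $E$ is an end, then $E$ defines a Rees valuation of $\fa$ or
$(F_{\mathrm{red}}-E)\cdot E\geq3$.
\item If $E$ is not an end, then $E$ does not define a Rees valuation of
$\fa$, and $\lambda$ is a candidate for every component of $F$ meeting $E$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{numerical}, $G$ is basic, and in particular a chain. If $E$
is not an end, then $w(E)=0$, so both terms of \eqref{weight} vanish. Thus
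$F\cdot E=0$ and $E$ is disjoint from $\Supp\Delta$, as required.

Let $E$ be an end which does not define a Rees valuation. Then the positive
integer $w(E)=\Delta\cdot E$ is a sum of numbers less than $1$, one for each
point of $E\cap\Supp\Delta$. So there are at least $w(E)+1$ such points. If
$G=E$, this gives three. Otherwise it gives two, and the neighbor of $E$ in
$G$, which is not a component of $\Delta$, gives a third.
\end{proof}

\begin{remark}
In \cite{Tuc}, the condition $(F_{\mathrm{red}}-E)\cdot E\geq3$ is phrased
as meeting three other prime divisors. The two formulations agree whenever
no other component of $F$ meets $E$ twice. This is the case if $\fa$ has
finite colength, and for every $\fa$ if the analytic branches of the
non-exceptional components are counted separately. Branches do have to be
counted in this way. One blow-up resolves the irreducible plane curve
$x^3+y^3+x^4=0$, with $F=C+3E$ and $C\cdot E=3$. The curve $E$ has weight
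$2$ for $\lambda=\frac23$, so it contributes $\frac23$, although it defines
no Rees valuation and $C$ is its only neighbor.
\end{remark}

\end{document}
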